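\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\PPAD}{\ensuremath{\mathsf{PPAD}}}
\newcommand{\FIXP}{\ensuremath{\mathsf{FIXP}}}
\newcommand{\FIXPA}{\ensuremath{\mathsf{FIXP}_a}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{An elementary proof that approximating a trembling hand perfect
equilibrium is \FIXPA-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Etessami, Hansen, Miltersen and S{\o}rensen proved that approximating a
trembling hand perfect equilibrium of a strategic form game with three or more
players is \FIXPA-complete. We give a short, self-contained proof of membership
in \FIXPA, which is the substantial half of their theorem. Quantifier
elimination over the reals is replaced by the pigeonhole principle and the
vanishing of the gradient at a minimum. Sorting networks are replaced by a
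one-line formula.
\end{abstract}

\section{Introduction}

A Nash equilibrium may depend on the players being certain that nobody will make
a mistake. Selten's {\em trembling hand perfect} equilibria \cite{Selten} are
those that survive some vanishing sequence of mistakes, and every finite game has
one. This paper is about the complexity of finding one in a game given by its
payoff table.

For Nash equilibria the picture is well known. Finding an exact equilibrium of a
two-player game is \PPAD-complete, and so is finding a profile of a multi-player
game from which no deviation gains more than a given amount \cite{Pap,DGP,CDT}.
Such a profile need not lie near any equilibrium, while with three players all
exact equilibria may be irrational \cite{Nash}. Etessami and Yannakakis
\cite{EY} therefore studied the task of finding a point within a given
{\em distance} of an exact equilibrium. They introduced the class \FIXPA\ and
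showed that this task is complete for it. Etessami, Hansen, Miltersen and
S{\o}rensen \cite{EHMS} then showed that asking for perfection makes the task no
harder. We give a simpler proof of their theorem.

\begin{theorem}[\cite{EHMS}]\label{thm:main}
For every $n\ge 3$, the following problem is \FIXPA-complete. The input is an
$n$-player strategic form game $\Gamma$ with integer payoffs and a rational
$\delta>0$, all written in binary. The output is a rational strategy profile
within $\ell_\infty$-distance $\delta$ of a trembling hand perfect equilibrium
of $\Gamma$.
\end{theorem}

The proof in \cite{EHMS} has two technical parts. The first expresses
$\epsilon$-perfect equilibria as fixed points of a projection map, which is
evaluated using sorting networks. The second shows that a doubly exponentially
small $\epsilon$ forces these fixed points to be near perfect equilibria. It does
so by applying effective quantifier elimination \cite{BPR} to a formula with four
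blocks of quantifiers. The same plan was later carried over to extensive form
games \cite{Etessami} and to proper equilibria \cite{HL}. The convex optimization
gate of Filos-Ratsikas {\em et al.}\ \cite{FHHH} offers another route through the
first part, but does not address the limit $\epsilon\to0$. Callejas, Govindan and
Pahl \cite{CGP} study that limit, for a different purpose, using effective forms
of curve selection and of the {\L}ojasiewicz inequality.

The proof below simplifies both parts, and it quotes no result from real
algebraic geometry.

\subsection{About the proof}

Hardness is inherited from Nash equilibrium, so the work lies in showing
membership. We proceed in three steps.

\begin{enumerate}
\item In Section~\ref{sec:fixp} we describe the equilibria of the game with
trembles of size $t$ in two ways: by polynomial inequalities, and as the fixed
points of an explicit map.

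\item In Section~\ref{sec:small} we show that if a bounded system of polynomial
inequalities with a parameter $t$ is solvable for a doubly exponentially small
$t>0$, then it is solvable for all smaller $t>0$. The idea is to minimize the
squared violation of the system minus a linear term. The minimum, together with
the parameters, lies in the image of one of a few polynomial maps from $\RR^k$ to
$\RR^{k+1}$. Counting then shows that it satisfies a polynomial equation with
coefficients of controlled size.

\item In Section~\ref{sec:main} we produce such a $t$ by repeated squaring. We
apply the second step to the equilibria {\em inside one small grid box}, namely a
box containing the fixed point at hand. That box contains equilibria for
arbitrarily small trembles, so it contains a perfect equilibrium. Fixing the box
first is what removes the alternation of quantifiers.
\end{enumerate}

The overall plan, including the repeated squaring, is due to \cite{EHMS}. The
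games with trembles are Selten's \cite{Selten}, and our map is a variation on
Nash's \cite{Nash}. The statement in the second step also follows, with a better
bound, from quantifier elimination; our contribution is the direct proof. Its
ingredients have precedents. Lemma~\ref{lem:count} is the pigeonhole argument of
Siegel's lemma, and annihilating polynomials of bounded height were used in
complexity theory by Heintz and Schnorr \cite{HS}. That an optimal value is an
algebraic function of a linear objective is familiar from convex algebraic
geometry \cite{RS}. Perturbing a system and keeping the lowest-order coefficient
of an eliminant is the device of Canny \cite{Canny}. Jeronimo, Perrucci and
Tsigaridas \cite{JPT} combine a deformation with resultants to bound minima of
polynomials, and theirs is the closest work we know to Section~\ref{sec:small}.

\section{Definitions and Preliminaries}

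\subsection{Game-theoretic notions}

In a game $\Gamma$ with $n$ players, player $i$ has pure strategies
$1,\dots,m_i$ and an integer payoff function $u_i$. Let $m=\sum_i m_i$, and let
$B\ge1$ be the least positive integer bounding all payoffs in absolute value. The
{\em strategy profiles} form the polytope
\[
D=\Big\{x\in\RR^m : x\ge0,\ \textstyle\sum_j x_{ij}=1 \text{ for all } i\Big\}.
\]
For any $x\in\RR^m$ put
\[
v_{ij}(x)=\sum_{a_{-i}} u_i(j;a_{-i})\prod_{h\ne i}x_{h,a_h},
\]
where $a_{-i}$ ranges over the pure choices of the players other than $i$.
Strategy $j$ of player $i$ is a {\em best response} to $x$ if
$v_{ij}(x)=\max_k v_{ik}(x)$.

A profile $x$ is an {\em $\epsilon$-perfect equilibrium} ($\epsilon$-PE) if all
its coordinates are positive and only best responses to $x$ have probability
greater than $\epsilon$. A {\em trembling hand perfect equilibrium} (PE) is the
limit of a sequence of $\epsilon_\nu$-PEs with $\epsilon_\nu>0$ and
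$\epsilon_\nu\to0$. Each PE is a Nash equilibrium \cite{Selten}.

\subsection{Complexity theoretic notions}

Our {\em circuits} have rational constants and gates $+,-,*,\max,\min$. The basic
problem of the class \FIXP\ is to find a fixed point of a circuit $C$ that maps a
nonempty polytope, given by rational inequalities, into itself. Such a point
exists by Brouwer's theorem. A total discrete search problem is in \FIXPA\ if it
reduces in polynomial time to the approximate version: given also a rational
$\eta>0$ in binary, find a rational point within $\ell_\infty$-distance $\eta$ of
a fixed point of $C$. See \cite{EY} for details.

For hardness we use, as does \cite{EHMS}, the following theorem of Etessami and
Yannakakis \cite{EY}: {\em given a three-player game and a rational $\delta>0$,
it is \FIXPA-hard to find a rational point within $\ell_\infty$-distance $\delta$
of a Nash equilibrium.}

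The {\em norm} of a polynomial is the sum of the absolute values of its
coefficients. It is subadditive and submultiplicative. Degree means total degree
unless stated otherwise.

\section{Computing shifted equilibria in \FIXP}\label{sec:fixp}

Let $\one\in\RR^m$ be the all-ones vector and let $t>0$. Call $z\in D$ a
{\em $t$-shifted equilibrium} if it puts positive probability only on best
responses to $z+t\one$, that is, if
\begin{equation}\label{eq:shift}
z_{ij}\,\big(v_{ik}(z+t\one)-v_{ij}(z+t\one)\big)\le0
\qquad\text{for all } i,j,k .
\end{equation}

\begin{lemma}\label{lem:limit}
The limit of a convergent sequence of $t_\nu$-shifted equilibria with $t_\nu\to0$
is a PE.
\end{lemma}
\begin{proof}
Let $z$ be a $t$-shifted equilibrium, and define a profile $x$ with positive
coordinates by $x_{ij}=(z_{ij}+t)/(1+m_it)$. Since $x$ arises from $z+t\one$ by
scaling each player's vector by a positive factor, the two have the same best
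responses. If $x_{ij}>t$, then $z_{ij}>0$, so $j$ is a best response. Thus $x$ is
a $t$-PE. Finally, $\|x-z\|_\infty\le mt$. \qed
\end{proof}

Define the map $F_t$ by
\[
F_t(z)_{ij}=z_{ij}-g_{ij}+\frac1{m_i}\sum_k g_{ik},
\]
where
\[
g_{ij}=\min\Big(z_{ij},\ \max_k v_{ik}(z+t\one)-v_{ij}(z+t\one)\Big).
\]
In words, each strategy gives up its regret, as far as it can afford to, and the
proceeds are shared equally. These formulas give a circuit with inputs $z$ and
$t$ that can be written down in polynomial time from $\Gamma$.

\begin{lemma}\label{lem:map}
For $t>0$, the map $F_t$ sends $D$ into $D$, and each of its fixed points in $D$
is a $t$-shifted equilibrium.
\end{lemma}
\begin{proof}
On $D$ we have $0\le g_{ij}\le z_{ij}$, so $F_t(z)\ge0$. Each player's coordinate
sum is unchanged, so $F_t(z)\in D$. At a fixed point, $g_{ij}$ does not depend on
$j$. It is $0$ when $j$ is a best response to $z+t\one$, so it is $0$ for all
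$j$. This gives \eqref{eq:shift}. \qed
\end{proof}

\section{Small implies arbitrarily small}\label{sec:small}

This section makes no reference to games. Its aim is the following theorem.

\begin{theorem}\label{thm:small}
Let $1\le d,s\le\lambda$ be integers, and let
$f_1,\dots,f_s\in\ZZ[t,z_1,\dots,z_d]$ have degree at most $\lambda$ and norm at
most $2^\lambda$. Put
\[
S(t)=\{z\in[0,1]^d : f_i(t,z)\le0 \text{ for all } i\},
\qquad \epsilon=2^{-2^{40\lambda^2}}.
\]
If $S(\epsilon)$ is nonempty, then $S(t)$ is nonempty for every
$t\in(0,\epsilon]$.
\end{theorem}

We first show, by counting, that $k+1$ polynomials in $k$ variables satisfy a
relation whose coefficients are not too large.

\begin{lemma}\label{lem:count}
Let $1\le k<L$ be integers. Consider at most $L$ maps $G:\RR^k\to\RR^{k+1}$ whose
components are integer polynomials of degree and norm at most $L$. There is a
nonzero integer polynomial $P$ in $k+1$ variables, with coefficients less than
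$2^{L^{2k+4}}$ in absolute value, such that $P\circ G=0$ for each of the maps.
\end{lemma}
\begin{proof}
Let $E=2L^{2k+1}$ and $H=2^{L^2E}\le2^{L^{2k+4}}$. There are $H^{E^{k+1}}$
polynomials $Q$ in $k+1$ variables with degree less than $E$ in each variable and
coefficients in $\{0,\dots,H-1\}$. For each such $Q$, list the coefficients of
all the compositions $Q\circ G$.

Each composition has $k$ variables and degree less than $L^2E$. So the list has
at most $L(L^2E)^k=E^{k+1}/2$ entries. Since $E\le2^{E-1}$ and $L\le2^{L-1}$,
each entry is an integer of absolute value less than
\[
H\cdot E^{k+1}L^{(k+1)E}\ \le\ H\cdot 2^{(LE-1)L}\ \le\ H^2/2 .
\]
Hence there are fewer than $(H^2)^{E^{k+1}/2}=H^{E^{k+1}}$ possible lists. Two
different polynomials $Q$ have the same list, and we let $P$ be their difference.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:small}]
Add the $2d$ polynomials $-z_j$ and $z_j-1$ to the $f_i$, so that now
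$s\le3\lambda$. Define
\[
q(t,z)=\sum_{i=1}^s\max(f_i(t,z),0)^2,
\qquad
\psi(t,y)=\min_{z\in\RR^d}\big(q(t,z)-y\cdot z\big)
\]
for $t\in[0,1]$ and $y\in[0,1]^d$. The function $q$ is continuously
differentiable, and it is at least the squared Euclidean distance from $z$ to
$[0,1]^d$. Hence, for $z$ outside a ball that does not depend on $(t,y)$, the
value $q(t,z)-y\cdot z$ exceeds $q(t,0)$. So the minimum is attained in that
ball, and $\psi$ is continuous. Put $\varphi(t)=\psi(t,0)$. Then $\varphi(t)=0$
if and only if $S(t)$ is nonempty.

\paragraph{An equation for $\psi$:}
For $I\subseteq\{1,\dots,s\}$, let $q_I=\sum_{i\in I}f_i^2$ and
\[
G_I(t,z)=\big(t,\ \nabla q_I,\ q_I-z\cdot\nabla q_I\big)\in\RR^{d+2},
\]
where gradients are taken with respect to $z$. Given $(t,y)$, let $z$ attain the
minimum $\psi(t,y)$, and let $I=\{i:f_i(t,z)>0\}$. At the point $(t,z)$ we have
$q=q_I$ and $\nabla q=\nabla q_I$. Also $\nabla q=y$, because $z$ is an
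unconstrained minimizer. Therefore
\[
(t,y,\psi(t,y))=G_I(t,z).
\]
There are at most $2^{3\lambda}$ maps $G_I$. Each $q_I$ has degree at most
$2\lambda$ and norm at most $3\lambda4^\lambda$. So the components of $G_I$ have
degree at most $2\lambda$ and norm at most
$2\lambda\cdot3\lambda4^\lambda\le2^{5\lambda}$. Apply Lemma~\ref{lem:count} with
$k=d+1$ and $L=2^{5\lambda}$, noting that $L^{2k+4}\le2^{40\lambda^2}$. We get a
nonzero integer polynomial $P(t,y,w)$, with coefficients less than $1/\epsilon$
in absolute value, such that
\begin{equation}\label{eq:P}
P(t,y,\psi(t,y))=0\qquad\text{for all }(t,y)\in[0,1]^{1+d}.
\end{equation}

\paragraph{An equation for $\varphi$:}
To {\em strip} a variable from a nonzero polynomial, divide by the highest power
of that variable that divides the polynomial, and then set the variable to $0$.
The result is nonzero, and its coefficients are among the original ones.

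Strip $y_1$ from $P$. After the division, \eqref{eq:P} still holds where $y_1>0$,
and so by continuity it holds where $y_1=0$. Repeat this with $y_2,\dots,y_d$. We
are left with a nonzero polynomial $R(t,w)$ such that $R(t,\varphi(t))=0$ on
$[0,1]$.

\paragraph{A root that is too small:}
Suppose that $\varphi(\epsilon)=0$ but $\varphi(t_0)\ne0$ for some
$t_0\in(0,\epsilon)$. Let $\tau$ be the least zero of $\varphi$ in
$[t_0,\epsilon]$, so that $\tau>t_0$. Strip $w$ from $R$, obtaining $p(t)$. After
the division, the equation $R(t,\varphi(t))=0$ still holds on $[t_0,\tau)$, where
$\varphi$ has no zero. By continuity it holds at $\tau$, which says that
$p(\tau)=0$.

But $p$ is a nonzero integer polynomial with coefficients at most $1/\epsilon-1$
in absolute value. Dividing by a power of $t$, we may assume $p(0)\ne0$. Since
$0<\tau\le\epsilon$, we get
\[
|p(\tau)|>1-\Big(\frac1\epsilon-1\Big)\sum_{j\ge1}\epsilon^j=0,
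\]
a contradiction. \qed
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\paragraph{The circuit:}
Let $\Gamma$ and $\delta$ be given, where we may assume $\delta\le1$. Put
\[
N=\lceil2/\delta\rceil,\qquad
\lambda=5m^2+\lceil\log_2(BN)\rceil,\qquad
\epsilon=2^{-2^{40\lambda^2}}.
\]
A circuit computes $\epsilon$ by squaring the constant $1/2$ a total of
$40\lambda^2$ times. Feeding this value into the input $t$ of $F_t$ gives, in
polynomial time, a circuit for $F_\epsilon:D\to D$.

\paragraph{Every fixed point is near a PE:}
Let $z^*\in D$ be a fixed point of $F_\epsilon$. Choose integers $0\le b_{ij}<N$
such that $z^*$ lies in the box
\[
K=\{z : b_{ij}\le Nz_{ij}\le b_{ij}+1 \text{ for all } i,j\}\subseteq[0,1]^m .
\]
Let $S(t)$ be the set of $t$-shifted equilibria in $K$. It is defined by the $2m$
inequalities of $K$, the $2n$ inequalities $\pm(\sum_jz_{ij}-1)\le0$, and the at
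most $m^2$ inequalities \eqref{eq:shift}. These are at most $5m^2\le\lambda$
integer polynomial inequalities in $t$ and $z$, of degree at most $n\le\lambda$.
The polynomial $v_{ij}(z+t\one)$ has norm at most
$B\prod_{h\ne i}(2m_h)\le B2^m$, so all the polynomials in the system have norm
at most $BN2^{m+1}\le2^\lambda$. Thus Theorem~\ref{thm:small} applies with $d=m$.

By Lemma~\ref{lem:map} we have $z^*\in S(\epsilon)$. Hence $S(\epsilon/\nu)$
contains a point $z^\nu$ for each $\nu=1,2,\dots$. A subsequence of these points
converges to some $x\in K$, and $x$ is a PE by Lemma~\ref{lem:limit}. As $x$ and
$z^*$ both lie in $K$, we have $\|x-z^*\|_\infty\le1/N\le\delta/2$.

\paragraph{The output:}
Let $\eta=\delta/(2m+2)$, and let $y$ be any rational point within distance
$\eta$ of a fixed point $z^*$. Replace the negative coordinates of $y$ by $0$,
which does not increase this distance. The sums $\sigma_i=\sum_jy_{ij}$ then
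satisfy $|\sigma_i-1|\le m\eta<1$. Output the rational strategy profile
$x'_{ij}=y_{ij}/\sigma_i$. Since $|x'_{ij}-y_{ij}|=x'_{ij}|1-\sigma_i|\le m\eta$,
this profile is within $(m+1)\eta=\delta/2$ of $z^*$, and hence within $\delta$
of a PE. So the problem is in \FIXPA.

\paragraph{Hardness:}
Given a three-player game, scale its payoffs to integers and add $n-3$ players
who have one strategy each and payoff $0$. A PE of the new game is a Nash
equilibrium, so it restricts to a Nash equilibrium of the given game. Thus the
\FIXPA-hard problem of Etessami and Yannakakis reduces to ours, with the same
$\delta$. This proves Theorem~\ref{thm:main}. \qed

\section{Conclusion}

We have proved that approximating a trembling hand perfect equilibrium is in
\FIXPA\ using only compactness, first derivatives and counting. The membership
proof works unchanged when the number of players is part of the input. Our
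$\epsilon$ is cruder than that of \cite{EHMS}, which for a fixed game is
polynomial in $\delta$. This costs nothing in Theorem~\ref{thm:main}, where it
only matters that the number of squarings is polynomial. The question raised in
\cite{EHMS}, whether computing an {\em exact} perfect equilibrium is in \FIXP, is
not answered by our argument.

\end{document}
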